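\documentclass[a4paper,12pt]{amsart}
\usepackage{hyperref,mathrsfs,amsmath,amsthm,amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\newcommand{\Lie}{\mathcal{L}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Factorisation in generalized K\"ahler geometry]{On the factorisation of generalized K\"ahler\\ manifolds and of holomorphic maps}
\author{Claude}
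\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize We prove that a compact generalized K\"ahler manifold splits locally along $\ker[J_+,J_-]$ if it is of symplectic type and this distribution is minimal, or if it is regular and this distribution is integrable. We also obtain local factorisation theorems, for generalized K\"ahler manifolds and for holomorphic maps, which allow the type to change.}
\end{quote}

\section*{Introduction}

A \emph{generalized K\"ahler structure} \cite{Gua-thesis} is given by a Riemannian metric $g$ and two Hermitian structures $J_\pm$ with opposite, closed, torsion forms. There are two extreme cases: $J_+$ and $J_-$ may commute \cite{ApoGua}, or their commutator may be invertible \cite{ApoStr}. Each tangent space is the orthogonal sum of one piece of each kind, $\H=\ker[J_+,J_-]$ and $\V={\rm im}\,[J_+,J_-]$. When this decomposition comes from a local product decomposition of the structure, we say that the manifold \emph{factorises} (Definition \ref{defn:fact}).

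The factorisation theorem of Ornea and Pantilie \cite[Theorem 6.10]{OrnPan} assumes that $\H$ has constant rank and that it is integrable, holomorphic for $J_+$, and holomorphic for $J_-$. Our main result (Theorem \ref{thm:compact}) is that much less is needed on a compact manifold $M$:
\begin{itemize}
\item if $J_++J_-$ is invertible (\emph{symplectic type}), then $M$ factorises if and only if $\H$ has zero mean curvature on the dense open set where its rank is smallest;
\item if $\H$ has constant rank, then $M$ factorises if and only if $\H$ is integrable.
\end{itemize}
In the first statement none of the four assumptions of \cite{OrnPan} is made, and in the second both holomorphicity assumptions are removed. The two statements fail for complete manifolds (Example \ref{exm:integrable}). We do not know whether integrability suffices on the compact manifolds which belong to neither class.

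Without compactness, we show that any two of the three conditions on $\H$ imply the third and give the factorisation, also at the points where the rank jumps (Theorem \ref{thm:local}), and that no single one does (Examples \ref{exm:integrable} and \ref{exm:holomorphic}). One part of the conclusion of \cite[Theorem 6.10]{OrnPan} has to be given up, as it is incorrect: the factor tangent to $\H$ need not be a product of K\"ahler manifolds (Remark \ref{rem:Hopf}). Our proofs do not use the factorisation results of \cite{OrnPan}.

Other splitting and rigidity theorems in this area rest on hypotheses of a different nature. Druel, Pereira, Pym and Touzet \cite{DPPT} split a finite cover of a compact K\"ahler Poisson manifold, as a holomorphic Poisson manifold, given a compact symplectic leaf with finite fundamental group. Apostolov, Fu, Streets and Ustinovskiy \cite{AFSU} prove that the compact solutions of the generalized Calabi--Yau equation are K\"ahler. Here the metric itself is split, with no compact leaf, auxiliary K\"ahler metric or curvature equation assumed.

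Section \ref{section:maps}, which is independent of the rest, concerns the other factorisation result of \cite{OrnPan}, that for holomorphic maps. Using Bailey's theorem \cite{Bai}, we remove from it the assumptions that the domain be regular and that the map have constant rank (Theorem \ref{thm:maps}).

In Section \ref{section:foliation}, we study how the leaves of $\V$ vary in the directions of $\H$. The outcome is a Bochner formula (Proposition \ref{prop:Bochner}) for the leafwise version of the Ricci potential of \cite{ApoStr}. It is an analogue of Schumacher's formula \cite{Sch} for families of K\"ahler--Einstein manifolds.

Section \ref{section:local} contains the local theorem and the examples, and Section \ref{section:compact} the compact case.

\section{Holomorphic maps at non-regular points} \label{section:maps}

Manifolds are smooth and connected throughout. A generalized complex structure $L$ on $M$ is the $\ii$-eigenbundle of an endomorphism $\J$ of $TM\oplus T^*M$, whose component $T^*M\to TM$ is a Poisson structure. We write $\pi$ for the projection onto $T^{\CC}M$. Following \cite{OrnPan}, a map $\varphi:(M,L_M)\to(N,L_N)$ is \emph{holomorphic} if it is a Poisson morphism and $d\varphi(\pi(L_M))\subseteq\pi(L_N)$.

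A holomorphic Poisson manifold $(X,\sigma)$ is generalized complex, with $L$ the sum of $T^{0,1}X$ and the graph of $\sigma$. By theorems of Abouzaid--Boyarchenko \cite{AboBoy} and Bailey \cite{Bai}, near any point and up to a $B$-field transformation, every generalized complex manifold is the product of a symplectic manifold and a holomorphic Poisson manifold whose bivector vanishes at that point.

\begin{thm}[cf.\ {\cite[Proposition 4.5]{OrnPan}}] \label{thm:maps}
For a map $\varphi:(M,L_M)\to(N,L_N)$ and any $x\in M$, the statements below are equivalent:

{\rm (i)} Near $x$, the map $\varphi$ is holomorphic and the rank of the Poisson structure of $N$ is constant along $\varphi$.

{\rm (ii)} Near $x$ and $\varphi(x)$, up to $B$-field transformations,
$$M=S\times S'\times X\;,\qquad N=S\times Y\;,\qquad\varphi(s,s',u)=(s,f(u))\;,$$
where $S$, $S'$ are symplectic, $X$, $Y$ are holomorphic Poisson, and $f:X\to Y$ is a holomorphic map of complex manifolds, constant on the symplectic leaves, with values in the zero set of $\sigma_Y$.
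\end{thm}

\begin{proof}
That (ii) implies (i) is read off from the definition. Assume (i), and write $N=S\times Y$ with $\sigma_Y$ vanishing at $\varphi(x)$. Then $\varphi=(\varphi_S,\varphi_Y)$, where $\varphi_S$ is Poisson and $\sigma_Y$ vanishes on the image of $\varphi_Y$.

We apply the method of \cite{AboBoy} to the pull-backs $f_j$ of Darboux coordinates on $S$. Put $e_j=\J\,df_j=X_j+\xi_j$, and use the bracket $[X+\xi,Y+\eta]=[X,Y]+\Lie_X\eta-\iota_Yd\xi$. Since $df_j-\ii e_j$ is a section of $L_M$ and $[df_j,\cdot\,]=0$, the operator $[e_j,\cdot\,]$ commutes with $\J$. The matrix $(X_jf_l)$ is constant and invertible, so $[e_j,e_l]=\J\,d(X_jf_l)=0$. Also, the $e_j$ span an isotropic subbundle. The flows of the $X_j$ identify $M$, locally, with $S\times M_1$, so that $\varphi_S$ is the projection and $X_j=\partial/\partial s_j$, for affine coordinates $s_j$ on $S$ centred at $\varphi_S(x)$.

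Suppose that $\xi_l=0$ for $l<j$. Then $\Lie_{X_l}\xi_j=0$ for $l<j$, and $\xi_j(X_l)=0$ for $l\leq j$. Let $\eta$ be obtained by integrating the coefficients of $\xi_j$ with respect to $s_j$, starting from $s_j=0$. We have $\iota_{X_j}d\eta=\xi_j$ and $\iota_{X_l}d\eta=0$ for $l<j$, so the $B$-field $-d\eta$ makes $\xi_l=0$ for $l\leq j$. By induction, we may assume that all the $\xi_j$ vanish. Now $\J$ is invariant under the $X_j$ and interchanges $TS$ and $T^*S$. It therefore preserves the orthogonal complement $TM_1\oplus T^*M_1$ of their sum, and $M=S\times M_1$ as generalized complex manifolds.

Finally, write $M_1=S'\times X$ by \cite{AboBoy}, \cite{Bai}. As $d\varphi_Y$ maps $\pi(L_M)$ into $T^{0,1}Y$, it vanishes on $\pi(L_M)\cap\ov{\pi(L_M)}$, and it maps $T^{0,1}X$ into $T^{0,1}Y$. This is (ii).
\end{proof}

If $x$ and $\varphi(x)$ are regular, we may take $\sigma_X=0$ and $\sigma_Y=0$. We then get the conclusion of \cite[Proposition 4.5]{OrnPan}, whatever the rank of $\varphi$. Some condition on the codomain is needed, both there and here.

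\begin{exm}
Let $N=(\CC^3,\,t^2\partial_x\wedge\partial_y)$.

1) The map $(t,a,b,p,q)\mapsto(t,a+tp,b+tq)$ is a holomorphic submersion onto $N$ from the regular manifold $(\CC^5,\partial_p\wedge\partial_q)$, although $N$ is not regular.

2) The diffeomorphism $\psi(t,x,y)=(t,x+\bar t^{\,2},y)$ of $N$ is holomorphic, because it preserves the bivector and $\ker dt$, and $d\psi={\rm Id}$ along $t=0$. Where $t\neq0$, the structure $L_N$ is determined by the restriction of $\pm t^{-2}dx\wedge dy$ to $\pi(L_N)=\ker dt$. Under $\psi$ this changes by $\pm2\bar t\,t^{-2}d\bar t\wedge dy$, which is unbounded, so $\psi^*L_N$ is not a $B$-field transform of $L_N$ near $0$. Hence no $B$-field transformations make $\psi$, near $0$, a product of a symplectomorphism and a holomorphic Poisson morphism.
\end{exm}

\section{The symplectic foliation of a generalized K\"ahler manifold} \label{section:foliation}

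We work with the bi-Hermitian description of \cite{Gua-thesis}. Thus, a \emph{generalized K\"ahler manifold} is a Riemannian manifold $(M,g)$ with two Hermitian structures $J_\pm$ whose K\"ahler forms satisfy $d^c_\pm\omega_\pm=\mp h$ for a closed three-form $h$, which we do not require to be exact. This determines two generalized complex structures $L_1$, $L_2$, locally and up to a $B$-field transformation. Note that $(g,J_+,-J_-)$ and $(g,J_-,J_+)$ are generalized K\"ahler as well.

Put $A_\pm=J_+\pm J_-$ and $Q=[J_+,J_-]$. We shall use three known facts:
\begin{itemize}
\item $T^{0,1}_++T^{0,1}_-$ and $T^{0,1}_++T^{1,0}_-$ are involutive wherever they have constant rank \cite{Gua-thesis};
\item $A_\pm g^{-1}$ are Poisson structures \cite{LyaZab};
\item $Qg^{-1}$ is the real part of a holomorphic Poisson structure, for each of $J_+$ and $J_-$ \cite{Hit}.
\end{itemize}

We have $Q=A_-A_+=-A_+A_-$ and $A_+^2+A_-^2=-4$, and the symmetric operators $A_\pm^2$ commute with $J_+$ and $J_-$. So, at each point, there is an orthogonal decomposition, invariant under $J_+$ and $J_-$,
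$$TM=\H^+\oplus\H^-\oplus\V\;,\qquad\H^\pm=\ker A_\mp\;,\qquad\V={\rm im}\,Q\;,$$
and $\H=\H^+\oplus\H^-$ is the kernel of $Q$.

Let $M^\circ$ be the set where $Q$ has its maximal rank, $4k$. By the third fact above, $M\setminus M^\circ$ is a proper complex analytic subset of $(M,J_+)$. The dimensions of $\H^\pm$ are upper semicontinuous, and hence constant on $M^\circ$. We call $M$ \emph{regular} if $M=M^\circ$, which means that $L_1$ and $L_2$ have constant type. We say that $M$ is of \emph{symplectic type} if $A_+$ is invertible. \emph{For the rest of this section we work on $M^\circ$}, and all tensors are extended complex linearly.

The symplectic foliations of $A_\pm g^{-1}$ and of $Qg^{-1}$ are $\V\oplus\H^\pm$ and $\V$, with leafwise symplectic forms
$$\ep_\pm=g(A_\pm^{-1}\cdot,\cdot)\;,\qquad\Omega=g(Q^{-1}\cdot,\cdot)\;.$$
The restrictions $F_\pm=\ep_\pm|_{\V}$ are symplectic on the leaves of $\V$, and
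\begin{equation} \label{e:forms}
\Omega(A_-\cdot,\cdot)=F_+\;,\qquad\Omega(A_+\cdot,\cdot)=-F_-\;.
\end{equation}
In particular, $\Omega$ and $F_\pm$ determine $g$ and $J_\pm$ on $\V$. Twice the $(2,0)$-part of $\Omega$, with respect to $J_\pm$, is
\begin{equation} \label{e:Omega}
\Omega_\pm=\Omega-\ii\,\Omega(J_\pm\cdot,\cdot)=\Omega+\tfrac{\ii}{2}(F_-\mp F_+)\;.
\end{equation}

The bundles $\K^+=T^{1,0}_+\cap T^{1,0}_-$ and $\K^-=T^{1,0}_+\cap T^{0,1}_-$ are involutive, and $(\H^\pm)^{\CC}=\K^\pm\oplus\ov{\K^\pm}$. Replacing $J_-$ by $-J_-$ interchanges $\H^+,\K^+,F_+$ with $\H^-,\K^-,F_-$ and changes the sign of $\Omega$. We therefore state the results of this section for $\H^+$ only.

For sections $X$ of $\H$ and $U$ of $\V$, let $D_XU$ be the $\V$-component of $[X,U]$. This is a connection on $\V$ in the directions of $\H$, which we extend to tensors. For $Z\in\K^+$, define $\beta_Z=D_ZF_-$.

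\begin{lem} \label{lem:beta}
Let $Z\in\K^+$.

{\rm (i)} $D_ZF_+=0$ and $\beta_Z=-2\ii\,D_Z\Omega$.

{\rm (ii)} The restrictions of $\beta_Z$ to $\V^{0,1}_+$ and to $\V^{0,1}_-$ are zero.

{\rm (iii)} If $D_Z$ preserves $\V^{0,1}_+$, then $\beta_Z=0$.
\end{lem}

\begin{proof}
As $\H^+$ and $\V$ are $\ep_+$-orthogonal, $(D_XF_+)(U,U')=d\ep_+(X,U,U')=0$ for $X\in\H^+$ and $U,U'\in\V$.

We claim that $D_{\ov Z}\,\Omega_\pm=0$. Since $T^{0,1}_\pm$ is involutive, $D_{\ov Z}$ preserves $\V^{0,1}_\pm=\ker\Omega_\pm$, so this bundle lies in the kernel of $D_{\ov Z}\,\Omega_\pm$. If $U$, $U'$ are holomorphic sections of $\V^{1,0}_\pm$, then $\Omega_\pm(U,U')$ is a holomorphic function, because $\Omega_\pm$ is a constant multiple of the inverse of the holomorphic Poisson bivector. Moreover, $[\ov Z,U]$ and $[\ov Z,U']$ have type $(0,1)$. Thus $(D_{\ov Z}\,\Omega_\pm)(U,U')=0$, and the claim holds.

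Conjugating, and using \eqref{e:Omega}, we get $D_Z\Omega=\frac{\ii}{2}\beta_Z$. This proves (i), and shows that $D_Z\Omega_\pm=\ii\beta_Z$. Hence
$$\ii\,\beta_Z(U,\cdot)=-\Omega_\pm(D_ZU,\cdot)$$
for each section $U$ of $\V^{0,1}_\pm$, which gives (ii). Under the hypothesis of (iii), it also gives $\V^{0,1}_+\subseteq\ker\beta_Z$. As $\V^{\CC}=\V^{0,1}_+\oplus\V^{0,1}_-$, assertion (iii) then follows from (ii).
\end{proof}

We regard two-forms on $\V$ as maps $\V\to\V^*$, by contraction in the first argument, and put $q(\beta)=\frac12\tr\bigl(F_-^{-1}\ov\beta\,F_-^{-1}\beta\bigr)$. This Hermitian form is indefinite on $\Lambda^2(\V^{\CC})^*$, but it has a sign on the forms which concern us.

\begin{lem} \label{lem:positive}
The form $q$ is positive definite on the space of two-forms whose restrictions to $\V^{0,1}_+$ and to $\V^{0,1}_-$ are zero.
\end{lem}

\begin{proof}
From $J_\pm A_-=-A_-J_\mp$ we see that $A_-^{-1}$ maps $\V^{0,1}_\pm$ onto $\V^{1,0}_\mp$. Let $U\in\V^{0,1}_\pm$ and $Y=A_-^{-1}U$, so that $U=\pm(J_\pm-\ii)Y$. If $U'\in\V^{0,1}_\mp$, then $F_-(U,\ov{U'})=g(Y,\ov{U'})=0$. If $U'\in\V^{0,1}_\pm$, then $g(U,\ov{U'})=\mp2\ii\,g(Y,\ov{U'})=\mp2\ii\,F_-(U,\ov{U'})$.

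Let $(e_r)$ be the union of unitary bases of $\V^{0,1}_+$ and $\V^{0,1}_-$, and put $\kappa_r=\pm1$ for $e_r\in\V^{0,1}_\pm$. We have shown that $F_-(e_r,\ov e_s)=\frac{\ii}{2}\kappa_r\delta_{rs}$. With $\beta_{rs}=\beta(e_r,e_s)$, this gives $F_-^{-1}\beta\,e_r=2\ii\sum_s\kappa_s\beta_{rs}\,\ov e_s$. Therefore
$$q(\beta)=2\sum_{r,s}\kappa_r\kappa_s\,\beta_{rs}\ov{\beta_{sr}}=-2\sum_{r,s}\kappa_r\kappa_s|\beta_{rs}|^2\;.$$
By hypothesis, only the terms with $\kappa_r\kappa_s=-1$ occur.
\end{proof}

By the complex Frobenius theorem \cite{Nir}, the annihilators of $T^{0,1}_++T^{0,1}_-$ and $T^{0,1}_++T^{1,0}_-$ have local frames $(dz^a)$ and $(dw^j)$, respectively. These are the chiral and twisted chiral coordinates of \cite{LRvUZ}, and $(z,w)$ is a submersion which defines $\V$. Let $(Z_a)$ be the frame of $\K^+$ dual to $(dz^a)$, and put $g_{a\bar b}=g(Z_a,\ov Z_b)$. Each $Z_a$ projects onto $\partial/\partial z^a$, so the brackets of these fields and their conjugates lie in $\V^{\CC}$. As $\K^+$ is involutive, $[Z_a,Z_b]=0$.

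Write $\grad$ for the gradient along the leaves of $\V$. We have $\ep_+(Z_a,\ov Z_b)=-\frac{\ii}{2}g_{a\bar b}$. Hence the relations $d\ep_+(U,Z_a,\ov Z_b)=0$, for $U\in\V$, and $d\ep_+(Z_a,Z_c,\ov Z_b)=0$ read
\begin{equation} \label{e:curvature}
[Z_a,\ov Z_b]=-\tfrac{\ii}{2}\,A_+\grad g_{a\bar b}\;,\qquad Z_a\,g_{c\bar b}=Z_c\,g_{a\bar b}\;.
\end{equation}
The first of these is the usual curvature identity for symplectic fibrations \cite{GLS}.

Let $\dv_-$ be the divergence along the leaves of $\V$ with respect to $F_-^{2k}$. Define
$$\Phi=\log\Bigl|\frac{F_+^{2k}}{F_-^{2k}}\Bigr|=\frac12\log\frac{\det A_-|_{\V}}{\det A_+|_{\V}}\;,\qquad
\Delta_+=\tfrac12\,g^{a\bar b}\bigl(Z_a\ov Z_b+\ov Z_bZ_a\bigr)\;.$$
Two choices of $z$ differ by a biholomorphism, so $\Delta_+$ is defined on all of $M^\circ$.

\begin{prop} \label{prop:Bochner}
At a point where $g_{a\bar b}=\delta_{ab}$, we have
\begin{equation} \label{e:Bochner}
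\Delta_+\Phi=\sum_aq(\beta_{Z_a})+\tfrac12\sum_{a,b}|\grad g_{a\bar b}|^2+\tfrac12\dv_-\bigl(\grad\log\det(g_{a\bar b})\bigr)\;.
\end{equation}
\end{prop}

\begin{proof}
The fields $Z_a$, $\ov Z_b$ are projectable, so $D_a=D_{Z_a}$ and $D_{\bar b}=D_{\ov Z_b}$ act on leafwise forms as Lie derivatives. By Lemma \ref{lem:beta}(i), $D_aF_-=-2\ii D_a\Omega$ and $D_{\bar b}F_-=2\ii D_{\bar b}\Omega$. By \eqref{e:forms} and \eqref{e:curvature}, the contraction of $\Omega$ with $[Z_a,\ov Z_b]$ is $\frac{\ii}{2}F_-(\grad g_{a\bar b},\cdot)$. Since $\Omega$ and $F_-$ are closed on the leaves, we obtain
\begin{equation} \label{e:DDF}
(D_aD_{\bar b}+D_{\bar b}D_a)F_-=2\ii\,\Lie_{[Z_a,\ov Z_b]}\Omega=-\Lie_{\grad g_{a\bar b}}F_-\;.
\end{equation}

As $F_+$ is parallel along $\H^+$, we have $X\Phi=-\frac12\tr(F_-^{-1}D_XF_-)$ for $X\in\H^+$. Differentiate once more, and use \eqref{e:DDF} and the identity $\tr(F_-^{-1}\Lie_UF_-)=2\dv_-U$. The result is
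$$\tfrac12\bigl(Z_a\ov Z_b+\ov Z_bZ_a\bigr)\Phi=\tfrac12\tr\bigl(F_-^{-1}\ov{\beta_{Z_b}}\,F_-^{-1}\beta_{Z_a}\bigr)+\tfrac12\dv_-(\grad g_{a\bar b})\;.$$
We contract this with $g^{a\bar b}$, noting that
$$g^{a\bar b}\dv_-(\grad g_{a\bar b})=\dv_-\bigl(\grad\log\det(g_{a\bar b})\bigr)-g\bigl(\grad g^{a\bar b},\grad g_{a\bar b}\bigr)\;.$$
At the given point $\grad g^{a\bar b}=-\ov{\grad g_{a\bar b}}$, and \eqref{e:Bochner} follows.
\end{proof}

\begin{rem} \label{rem:adapted}
Suppose that $\H$ is integrable, and let $v$ be a local submersion which defines it. We call $(z,w,v)$ \emph{adapted coordinates}, and we always take their range to be a product of three balls. In these coordinates:

1) $\H^+$, $\H^-$, $\V$ are tangent to the three factors, $Z_a=\partial/\partial z^a$, the connection $D$ is partial differentiation, and $J_\pm|_{\H}$ have constant coefficients.

2) $g|_{\H}$ does not depend on $v$, by \eqref{e:curvature} and its counterpart for $\H^-$. Thus $g$ is bundle-like for $\V$, and the leaves of $\H$ are totally geodesic.

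3) $F_+$ does not depend on $z$, and $F_-$ does not depend on $w$. So $\beta_{Z_a}=\partial F_-/\partial z^a$ does not depend on $w$. By \eqref{e:DDF}, it is holomorphic in $z$.
\end{rem}

\section{Local factorisation} \label{section:local}

The product of two generalized K\"ahler manifolds is formed by taking the products of the metrics, of the $J_+$ and of the $J_-$ (this is the first product of \cite{OrnPan}).

\begin{defn} \label{defn:fact}
A generalized K\"ahler manifold \emph{factorises} if each of its points has a neighbourhood which is a product $M_1\times M_2$ of generalized K\"ahler manifolds, with $[J_+,J_-]$ zero on $M_1$ and invertible on a dense open subset of $M_2$. Either factor may be a point.
\end{defn}

If $M$ is regular, then $J_+\pm J_-$ are invertible everywhere on $M_2$. If $\H^-=0$ on $M^\circ$, then $J_+=J_-$ on $M_1$, which is therefore K\"ahler.

\begin{thm} \label{thm:local}
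Let $M$ be a generalized K\"ahler manifold, and consider these conditions on $M^\circ$:

\quad{\rm (i)} $\H$ is integrable;

\quad{\rm (ii)} $\H$ is holomorphic for $J_+$;

\quad{\rm (iii)} $\H$ is holomorphic for $J_-$.

\noindent
If two of them hold, then $M$ factorises. If $M$ factorises, then all three hold. When $\H^+$ or $\H^-$ is zero on $M^\circ$, each of {\rm (ii)} and {\rm (iii)} is sufficient by itself.
\end{thm}

We first isolate the step which will be needed again in the compact case.

\begin{lem} \label{lem:product}
If, on $M^\circ$, the distribution $\H$ is integrable and $\beta$ vanishes for both $(g,J_+,J_-)$ and $(g,J_+,-J_-)$, then $M$ factorises.
\end{lem}

\begin{proof}
By Lemma \ref{lem:beta}(i), in adapted coordinates $\Omega$ and $F_\pm$ depend only on $v$. Hence so do $g|_{\V}$ and $J_\pm|_{\V}$. Together with Remark \ref{rem:adapted}, this shows that $(g,J_+,J_-)$ is a product near each point of $M^\circ$.

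It follows that the orthogonal projection $p$ onto $\H$ is parallel on $M^\circ$, for the Levi-Civita connection. In a small coordinate ball around any point of $M$, we thus have $dp=-[\Gamma,p]$ on $M^\circ$, where $\Gamma$ is the connection matrix. As $p$ is bounded, so is $dp$. The set $M\setminus M^\circ$ is a countable union of submanifolds of real codimension at least two, so almost every segment issuing from a point of $M^\circ$ avoids it. Therefore $p$ is Lipschitz, and extends to the ball. The extension satisfies $dp=-[\Gamma,p]$ in the sense of distributions, so it is smooth and parallel.

By the local de Rham theorem, each point of $M$ has a neighbourhood which is a Riemannian product $M_1\times M_2$, with $TM_1={\rm im}\,p$. The $J_\pm$ are locally products on a dense open subset, and hence they are products, by continuity. Then $d^c_\pm\omega_\pm$ are the sums of the corresponding forms of the factors, so each factor is generalized K\"ahler. Finally, $TM_1=\ker Q$ on $M^\circ$.
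\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
If $M$ factorises, then $\H=TM_1$ on $M^\circ$, and (i), (ii), (iii) hold.

Let $R(X,Y)$ be the $\V$-component of $[X,Y]$, for sections $X$, $Y$ of $\H$. It vanishes on $\K^+\times\K^+$ and on $\K^-\times\K^-$.

Condition (ii) says that the bracket of a section of $\H^{1,0}_+=\K^+\oplus\K^-$ with a section of $T^{0,1}_+$ lies in $\H^{1,0}_+\oplus T^{0,1}_+$. This has two consequences. First, $D_Z$ preserves $\V^{0,1}_+$ for $Z\in\K^\pm$. By Lemma \ref{lem:beta}(iii), $\beta$ then vanishes for both $(g,J_+,\pm J_-)$. So (i) and (ii) imply that $M$ factorises, by Lemma \ref{lem:product}. Secondly, for $X,Y\in\H^{1,0}_+$, both $R(X,\ov Y)$ and its conjugate $-R(Y,\ov X)$ lie in $\V^{0,1}_+$. Thus $R$ vanishes on $\H^{1,0}_+\times\H^{0,1}_+$, and the only remaining obstruction to (i) is $R|_{\K^+\times\K^-}$. This is zero if $\H^+$ or $\H^-$ is zero.

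The same holds with $J_+$ and $J_-$ interchanged. In particular, (iii) implies that $R$ vanishes on $\H^{1,0}_-\times\H^{0,1}_-$, which contains $\K^+\times\K^-$. Hence (ii) and (iii) imply (i).
\end{proof}

\begin{rem} \label{rem:Hopf}
In \cite[Corollary 5.7 and Theorem 6.10]{OrnPan} it is stated, in addition, that $M_1$ is locally a product of two K\"ahler manifolds. The well known structure on the Hopf surface (see \cite{ApoGua}) shows that this is not so. On $\CC^2\setminus\{0\}$, take $g=(|dz|^2+|dw|^2)/(|z|^2+|w|^2)$, and let $(z,w)$ and $(z,\bar w)$ be holomorphic coordinates for $J_+$ and $J_-$. Then $d^c_+\omega_+=-d^c_-\omega_-$, and this form is closed because the conformal factor is harmonic. Here $\H=TM$ but $h\neq0$. The discrepancy comes from \cite[Lemma 5.4]{OrnPan}, where a torsion term $g(T(X,Y),JV)$ is missing.
\end{rem}

Two examples show that one condition is not enough in Theorem \ref{thm:local}.

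\begin{exm} \label{exm:integrable}
By \cite[Theorem 6.2]{OrnPan}, \cite{Gua-Pbranes}, a generalized K\"ahler structure of symplectic type is obtained from a symplectic form $\ep$ and a complex structure $J_+$ such that $\ep(J_+X,X)>0$ for $X\neq0$, provided that the $\ep$-orthogonal complement of $T^{0,1}_+$ is involutive. This complement is $T^{0,1}_-$, and $g(X,X)=\ep(J_+X,X)$.

On $\{0<|z|<1\}\times\CC^2$, take $\ep=-\ii\,(\lambda\,dz\wedge d\bar z+du_1\wedge d\bar u_1+du_2\wedge d\bar u_2)$, with $\lambda$ a positive function of $z$, and
$$T^{0,1}_+=\langle\partial_{\bar z},\ \partial_{\bar u_1},\ \partial_{\bar u_2}-z\,\partial_{u_1}\rangle\;,\qquad
T^{0,1}_-=\langle\partial_{\bar z},\ \partial_{\bar u_2},\ \partial_{\bar u_1}-z\,\partial_{u_2}\rangle\;.$$
These bundles are involutive and $\ep$-orthogonal, and the positivity condition amounts to $|z|<1$. Their intersection is spanned by $\partial_{\bar z}$, so the structure is regular and $\H=\H^+$ is integrable, with totally geodesic leaves. But $[\partial_{\bar u_2}-z\,\partial_{u_1},\partial_z]=\partial_{u_1}$, so $\H$ is not holomorphic for $J_+$, and there is no factorisation.

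If $\lambda|dz|^2$ is complete and $\CC^2$ is replaced by its quotient by a lattice, then $g$ is complete.
\end{exm}

\begin{exm} \label{exm:holomorphic}
On $\{(z,w,u_1,u_2)\in\CC^4:|w|<1\}$, put $\theta_1=du_1+z\,dw$, $\theta_2=du_2$ and
$$g=2\bigl((1-|w|^2)|dz|^2+|dw|^2+|\theta_1|^2+|\theta_2|^2\bigr)\;.$$
Let the $(1,0)$-forms of $J_+$ be spanned by $dz$, $dw$, $\theta_1$, $\theta_2$, and those of $J_-$ by $dz$, $d\bar w$, $\theta_1+\bar\theta_2$, $\theta_2-\bar\theta_1$. Both structures are orthogonal, and they are integrable since $d\theta_1=dz\wedge dw$. Their K\"ahler forms are
\begin{align*}
\omega_+&=\ii\bigl((1-|w|^2)\,dz\wedge d\bar z+dw\wedge d\bar w+\theta_1\wedge\bar\theta_1+\theta_2\wedge\bar\theta_2\bigr)\;,\\
\omega_-&=\ii\bigl((1-|w|^2)\,dz\wedge d\bar z-dw\wedge d\bar w+\theta_1\wedge\theta_2-\bar\theta_1\wedge\bar\theta_2\bigr)\;.
\end{align*}
With $d^c=\ii(\bar\partial-\partial)$, we find
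$$d^c_+\omega_+=-d^c_-\omega_-=2\,{\rm Re}\bigl(dz\wedge dw\wedge\bar\theta_1-\bar w\,dw\wedge dz\wedge d\bar z\bigr)\;,$$
which is closed. On $\ker dz\cap\ker dw$ the two complex structures anticommute, and $\H$ is the real distribution defined by $\theta_1=\theta_2=0$. It is holomorphic for $J_+$ and it is not integrable.
\end{exm}

\section{Compact generalized K\"ahler manifolds} \label{section:compact}

The distribution $\H$, integrable or not, is \emph{minimal} if the $\V$-component of $\sum_r\nabla^g_{X_r}X_r$ is zero, where $(X_r)$ is a local orthonormal frame of $\H$. For projectable sections $X$, $Y$ of $\H$ and $U\in\V$, the Koszul formula gives $g(\nabla^g_XY+\nabla^g_YX,U)=-U\bigl(g(X,Y)\bigr)$. So, when $\H=\H^+$, minimality means that $\grad\log\det(g_{a\bar b})=0$. By \eqref{e:curvature}, this asks only for the vanishing of the trace $g^{a\bar b}[Z_a,\ov Z_b]$ of the integrability tensor.

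\begin{thm} \label{thm:compact}
Let $M$ be a compact generalized K\"ahler manifold.

{\rm (i)} If $M$ is of symplectic type, then it factorises if and only if $\H$ is minimal on $M^\circ$.

{\rm (ii)} If $M$ is regular, then it factorises if and only if $\H$ is integrable.
\end{thm}

Both conditions are clearly necessary, and we may assume that $\V$ and $\H$ are nonzero on $M^\circ$. In (i) we shall integrate \eqref{e:Bochner} against the Liouville measure. In (ii) the operator $\Delta_+$ need not be a divergence, and we shall instead average along $\V$ and use the maximum principle.

\begin{proof}[Proof of Theorem \ref{thm:compact}(i)]
Here $\H=\H^+$, and $\ep_+$ is a symplectic form on $M$. Let $\mu$ be its Liouville measure. Locally on $M^\circ$, it is a constant multiple of $\det(g_{a\bar b})\,\mu_0$, where $\mu_0=\bigl|\prod_a(dz^a\wedge d\bar z^a)\wedge\ep_+^{2k}\bigr|$. By Lemma \ref{lem:beta}(i), each $Z_a$ preserves $\mu_0$. The second relation of \eqref{e:curvature} gives $\sum_aZ_a\bigl(\det(g_{c\bar d})\,g^{a\bar b}\bigr)=0$. Hence, for real $f$, the function $\Delta_+f$ is the real part of the $\mu$-divergence of the globally defined vector field $g^{a\bar b}(\ov Z_bf)Z_a$. Consequently,
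\begin{equation} \label{e:Stokes}
\int\Delta_+f\,d\mu=0\qquad\text{for all }f\in C^\infty_c(M^\circ)\;.
\end{equation}

The function $\tr\Lambda^{4k}(A_-^2A_+^{-2})$ is continuous on $M$. It equals $e^{4\Phi}$ on $M^\circ$, and it vanishes on $M\setminus M^\circ$, where $A_-$ has rank less than $4k$. So, for every real $c$, the set $\{\Phi\geq c\}$ is a compact subset of $M^\circ$.

Let $\chi$ be a smooth convex function which is zero on $(-\infty,c]$ and has $\chi'>0$ on $(c,\infty)$. Then \eqref{e:Stokes} applies to $f=\chi(\Phi)$, and gives
$$\int\Bigl(\chi'(\Phi)\,\Delta_+\Phi+\chi''(\Phi)\,g^{a\bar b}(Z_a\Phi)(\ov Z_b\Phi)\Bigr)\,d\mu=0\;.$$
If $\H$ is minimal, the last term of \eqref{e:Bochner} is zero. The other two are nonnegative, by Lemmas \ref{lem:beta}(ii) and \ref{lem:positive}. They must therefore vanish on $\{\Phi>c\}$ and, $c$ being arbitrary, on $M^\circ$. Thus $\beta=0$ and $\grad g_{a\bar b}=0$. By \eqref{e:curvature}, $\H$ is integrable. As $\K^-=0$, Lemma \ref{lem:product} applies.
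\end{proof}

For (ii) we need a theorem of \'Alvarez L\'opez \cite{Alv} and Park--Richardson \cite{ParRic}. A function is \emph{basic} if it is constant on the leaves of a given foliation. The theorem states that, on a compact foliated manifold with a bundle-like metric, the $L^2$-orthogonal projection $P$ onto the closure of the space of smooth basic functions maps smooth functions to smooth basic functions.

Note that a smooth basic function $f$ is nonnegative as soon as $\int fu\geq0$ for all smooth basic $u\geq0$. Indeed, we may take $u=\psi(f)$, with $\psi$ positive on $(-\infty,0)$ and zero elsewhere. In particular, $P$ preserves inequalities.

\begin{proof}[Proof of Theorem \ref{thm:compact}(ii)]
Assume that $M=M^\circ$ and that $\H$ is integrable. The hypotheses are unchanged when $J_-$ is replaced by $-J_-$, so by Lemma \ref{lem:product} it suffices to prove that $\beta=0$. We may suppose that $\H^+\neq0$.

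Put $e=\Delta_+\Phi$. By Remark \ref{rem:adapted} and \eqref{e:Bochner}, $e$ is the trace over $\K^+$ of $Z\mapsto q(\beta_Z)$. By Lemmas \ref{lem:beta}(ii) and \ref{lem:positive}, it is nonnegative and vanishes exactly where $\beta$ does. Let $\Delta_-=g^{j\bar l}\,\partial^2/\partial w^j\partial\bar w^l$ be the counterpart of $\Delta_+$ for $\H^-$ (zero, if $\H^-=0$). In adapted coordinates, $e$ is a Hermitian form, with smooth coefficients, in the components of $\beta$, and these components do not depend on $w$. Also, locally, $e$ dominates a positive multiple of the sum of their squared moduli. As $M$ is compact, there is a constant $C>0$ such that
\begin{equation} \label{e:Harnack}
\Delta_-e\leq Ce\;.
\end{equation}

\emph{Step 1: averaging.} Let $\mu_\pm$ be the product of the Riemannian density of $\H$ and $|F_\pm^{2k}|$. These are the Riemannian measures of two metrics which are bundle-like for $\V$, obtained by rescaling $g$ along $\V$. Let $P_\pm$ be the corresponding projections onto $\V$-basic functions.

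In adapted coordinates, $\mu_+$ has a density of the form $m(z,w)\,n(w,v)$, and $g^{a\bar b}$ does not depend on $v$. Hence both $\Delta_+$ and its formal adjoint with respect to $\mu_+$,
$$\Delta_+^*u=\frac1m\,\frac{\partial^2\bigl(m\,g^{a\bar b}\,u\bigr)}{\partial z^a\,\partial\bar z^b}\;,$$
preserve the basic functions. It follows that $P_+\Delta_+=\Delta_+P_+$. Likewise, $P_-\Delta_-=\Delta_-P_-$.

Choose $C_1$ such that $C_1^{-1}\mu_+\leq\mu_-\leq C_1\mu_+$. For smooth basic $u\geq0$, we have
$$\int(P_-e)\,u\,d\mu_-=\int e\,u\,d\mu_-\leq C_1\int(P_+e)\,u\,d\mu_+\leq C_1^2\int(P_+e)\,u\,d\mu_-\;.$$
Therefore
\begin{equation} \label{e:compare}
0\leq P_-e\leq C_1^2\,P_+e\;.
\end{equation}

\emph{Step 2: $\beta$ vanishes on an open union of leaves of $\V$.} Take adapted coordinates on a set $O$, centred at a point where $P_+\Phi$ attains its maximum. On $O$, basic functions are functions of $(z,w)$. We have $\Delta_+(P_+\Phi)=P_+e\geq0$. By Hopf's strong maximum principle in the variable $z$, the function $P_+\Phi$ is constant on $\{w=0\}$. So $P_+e$ vanishes there, and by \eqref{e:compare} so does $P_-e$.

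On the other hand, \eqref{e:Harnack} gives $(\Delta_--C)(P_-e)\leq0$. Since $P_-e\geq0$, the strong maximum principle in the variable $w$ shows that $P_-e=0$ on $O$.

Let $\rho\geq0$ be a nonzero smooth function with compact support in $O$, and put $u=P_-\rho$. Then $u$ is basic, nonnegative and not identically zero, and
$$\int e\,u\,d\mu_-=\int(P_-e)\,\rho\,d\mu_-=0\;.$$
Hence $\beta=0$ on $\{u>0\}$.

\emph{Step 3: propagation along $\H$.} Let $W$ be the interior of the zero set of $\beta$. In adapted coordinates, $\beta$ is holomorphic in $z$ and independent of $w$. So, if it vanishes near $(z_0,w_0,v_0)$, it vanishes for all $(z,w)$ and all $v$ near $v_0$. Thus $W$ is a union of leaves of $\H$.

The set $K$ on which $u$ is maximal is a compact union of leaves of $\V$, contained in $W$. Every leaf of $\H$ meets it (cf.\ \cite{BluHeb}). Indeed, a shortest geodesic from a point $x\notin K$ to $K$ is orthogonal to $\V$ at its endpoint. It then lies in a leaf of $\H$, because these leaves are totally geodesic. We conclude that $W=M$.
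\end{proof}

As $(g,J_+,-J_-)$ is generalized K\"ahler, Theorem \ref{thm:compact}(i) also holds when $J_+-J_-$ is invertible. We close with the global form of the theorem.

\begin{cor} \label{cor:cover}
Let $M$ be a compact generalized K\"ahler manifold which is either of symplectic type with $\H$ minimal on $M^\circ$, or regular with $\H$ integrable. Then $\H|_{M^\circ}$ extends to a parallel foliation on $M$, holomorphic for $J_+$ and $J_-$, and the universal cover of $M$ is a product $M_1\times M_2$ as in Definition \ref{defn:fact}. In the first case, $M_1$ is K\"ahler.
\end{cor}

\begin{proof}
By Theorem \ref{thm:compact}, $M$ factorises. The tangent bundles of the local factors $M_1$ agree with $\H$ on the dense set $M^\circ$, so they define a parallel distribution on $M$. The de Rham decomposition theorem splits the universal cover accordingly. The $J_\pm$, being locally products, are products there.
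\end{proof}

\begin{rem}
The minimality of $\H$ is not automatic. Every nonzero holomorphic Poisson structure on $\CC P^3$ gives rise to generalized K\"ahler structures of symplectic type with $Q\neq0$ \cite{Gua-Pbranes}, and for these $\V$ has rank four on $M^\circ$. Since $\CC P^3$ is not the product of a surface and a four-manifold, Corollary \ref{cor:cover} shows that $\H$ is minimal for none of them.
\end{rem}

\end{document}
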